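\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\dd}[1]{\partial\left[{#1}\right]}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\poly}[1]{#1\langle z\rangle}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}

\title[Differences over Skew Fields]{Differences over Skew Fields:\\
A Counterexample to Cohn's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohn conjectured that every non-constant polynomial equation over a skew field
with algebraically closed centre can be solved in some larger skew field. We
show that this is false for every choice of the centre, and already for
equations of degree one. The chain rule for finite differences identifies the
exact obstruction to solving such an equation, and finite differences of
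divisors on products of elliptic curves produce skew fields in which that
obstruction occurs. It follows that Cohn's conjecture on non-zero singular
eigenvalues also fails, and that no existentially closed skew field over an
algebraically closed field is algebraically closed.
\end{abstract}

\section{Introduction}

A polynomial equation over a commutative field can always be solved in an
extension. Over a skew field the coefficients may be interleaved with the
unknown, and this is no longer so: the equation $az-za=1$ has no solution when
$a$ is separably algebraic over the centre. Cohn conjectured that algebraic
elements are the only source of trouble \cite[Chapter~8]{Coh77},
\cite[Chapter~8]{Coh95}. He proved this for equations $az-zb=c$ \cite{Coh73}.
Further evidence came from the quaternions \cite{EN44,Woo85} and from
Makar-Limanov's construction, in characteristic zero, of a non-commutative skew
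field in which all equations can be solved \cite{ML85,Kol00}. We refer to
\cite[Section~1.1.6]{KB19} for the history, and to \cite{YSY26} for recent work
on approximate matrix solutions of equations with scalar coefficients.

Our argument can be phrased in the notation of the difference $\lambda$-calculus of Alvarez-Picallo and
Ong \cite{AO20} and its models, the Cartesian difference categories of
\cite{AL20}. There the derivative is replaced by an operator which records the
exact change of a function along a step. It is not additive in the step, but it
satisfies a chain rule and a cocycle condition called regularity. We use each of
these once. The chain rule shows that solvability in degree one is governed by
the zero divisors of $D\otimes D^{\op}$. Regularity, applied to a step of order
two on an elliptic curve, lets us construct such zero divisors.

The closest earlier work is that of Rowen and Saltman \cite{RS13}. They
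discovered that a tensor product of division algebras over an algebraically
closed field need not be a domain, by studying Brauer classes on products of
curves, and Section~\ref{sec:divisors} follows their strategy. Combined with
Section~\ref{sec:linear}, their example already refutes the conjecture over its
own ground field. To our knowledge this connection has not been made before. We
give a separate construction because we want a counterexample over every
algebraically closed field, and one that can be written down.

Our main result, Theorem~\ref{thm:main}, provides for each algebraically closed
field $k$ a finitely generated skew field with centre $k$, and an equation of
degree one over it which has no solution in any non-zero algebra.
Theorem~\ref{thm:explicit} gives an explicit unsolvable equation over a single
quaternion algebra.

\section{Polynomial Equations and Their Differences}

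We fix a field $k$. All algebras are associative and unital, with $k$ in their
centre, and unadorned tensor products are over $k$. Skew fields and their
extensions are understood to be $k$-algebras.

\begin{defi}
  The algebra of \textbf{polynomials} over a skew field $D$ is the coproduct
  $\poly{D}=D*_k k[z]$. It is graded by the degree in $z$, and its component of
  degree $n$ is identified with $D^{\otimes(n+1)}$ by
  \[
    a_0\otimes\dots\otimes a_n\longmapsto a_0za_1\cdots za_n .
  \]
  A \textbf{root} of $f\in\poly{D}$ in an algebra containing $D$ is an element
  at which $f$ vanishes. We call $D$ \textbf{algebraically closed} if every
  polynomial of positive degree has a root in $D$.
\end{defi}

\begin{conjecture}[Cohn]\label{conj:cohn}
  If $k$ is algebraically closed in $D$, then every polynomial of positive
  degree over $D$ has a root in some skew field extending $D$.
\end{conjecture}

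The hypothesis is sometimes strengthened by asking that $k$ be the centre of
$D$, or that $k$ be an algebraically closed field. Our counterexample will
satisfy both conditions.

The difference operator we need is that of the model of \cite{AO20} whose objects
are Abelian groups and whose morphisms are arbitrary maps.

\begin{defi}
  The \textbf{difference} of a map $f$ between Abelian groups is
  \[
    \dd{f}(z,u)=f(z+u)-f(z).
  \]
  For $f\in\poly{D}$, the same formula defines a polynomial in two unknowns.
\end{defi}

In both cases the following laws are obtained by expanding the definition:
\begin{align}
  f(z+u)&=f(z)+\dd{f}(z,u), \label{eq:taylor}\\
  \dd{g\circ f}(z,u)&=\dd{g}\bigl(f(z),\dd{f}(z,u)\bigr), \label{eq:chain}\\
  \dd{f}(z,u+v)&=\dd{f}(z,u)+\dd{f}(z+u,v). \label{eq:regular}
\end{align}
They are the derivative condition, the chain rule and regularity. Since
\eqref{eq:taylor} has no remainder term, a polynomial with zero difference is
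constant in every characteristic. This gives a way of proving that an equation
has no solution.

\begin{lem}\label{lem:obstruction}
  Let $f,g\in\poly{D}$ satisfy $\dd{g\circ f}=0$ and $g(f(0))\neq g(0)$. Then the
  two-sided ideal generated by $f$ is $\poly{D}$. In particular, $f$ has no root
  in any algebra containing $D$.
\end{lem}
\begin{proof}
  By \eqref{eq:taylor}, the polynomial $g\circ f$ is the constant $g(f(0))$.
  Modulo the ideal generated by $f$, it is congruent to $g(0)$. That ideal
  therefore contains the unit $g(f(0))-g(0)$.
\end{proof}

\section{Equations of Degree One}\label{sec:linear}

Write $D^e=D\otimes D^{\op}$. This algebra acts on every algebra containing $D$
by $(a\otimes b)\cdot u=aub$. The polynomials of degree one are exactly those of
the form
\[
  f=\ell\cdot z-c,\qquad 0\neq\ell\in D^e,\quad c\in D .
\]
For such a polynomial $\dd{f}(z,u)=\ell\cdot u$, so the chain rule becomes
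multiplication in $D^e$.

We will use two embedding theorems of Cohn. Both rest on the fact that a free
ideal ring has a universal field of fractions.

\begin{thm}[Cohn]\label{thm:cohn}\hfill
  \begin{enumerate}[(i)]
    \item Let $M$ be a $D^e$-module containing $D$ as a submodule. There are a
    skew field $L$ extending $D$ and a $D^e$-linear map $M\to L$ which is the
    identity on $D$ \cite[Sections~2.6 and~7.5]{Coh06}.
    \item The coproduct over $k$ of skew fields $D_1,\dots,D_n$ embeds in a skew
    field which it generates, called their field coproduct. If $n\geq3$ and no
    $D_i$ equals $k$, then the field coproduct has centre $k$
    \cite[Chapter~5]{Coh95}, \cite[Section~7.8]{Coh06}.
  \end{enumerate}
\end{thm}

In degree one, Lemma~\ref{lem:obstruction} turns out to be the only obstruction.
The positive half of the next statement is an application of Cohn's method of
pointed bimodules.

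\begin{prop}\label{prop:linear}
  For $f=\ell\cdot z-c$, the following are equivalent:
  \begin{enumerate}[(i)]
    \item $f$ has a root in a skew field extending $D$;
    \item $f$ has a root in an algebra containing $D$;
    \item every $\ell'\in D^e$ with $\ell'\ell=0$ satisfies $\ell'\cdot c=0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Clearly (i) implies (ii). Suppose that $\ell'\ell=0$ and $\ell'\cdot c\neq0$,
  and put $g=\ell'\cdot z$. By \eqref{eq:chain} we have
  $\dd{g\circ f}(z,u)=\ell'\ell\cdot u=0$, while
  $g(f(0))=-\ell'\cdot c\neq g(0)$. Lemma~\ref{lem:obstruction} shows that (ii)
  fails. Thus (ii) implies (iii).

  Assume (iii), and consider the $D^e$-module
  \[
    M=(D\oplus D^e)\big/D^e(c,-\ell).
  \]
  An element $(d,0)$ vanishes in $M$ precisely when $d=\ell'\cdot c$ for some
  $\ell'$ with $\ell'\ell=0$. Hence $D$ embeds in $M$. The class $m$ of $(0,1)$
  satisfies $\ell\cdot m=c$, and its image under the map of
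  Theorem~\ref{thm:cohn}(i) is a root of $f$.
\end{proof}

\begin{exa}
  Let $a\in D$ have separable minimal polynomial $q$ over $k$, and put
  $\ell=a\otimes1-1\otimes a$. Let $\ell'$ be the difference quotient
  $(q(s)-q(t))/(s-t)$ evaluated at $s=a\otimes1$ and $t=1\otimes a$. Then
  $\ell'\ell=0$ and $\ell'\cdot1=q'(a)\neq0$. We recover the classical fact that
  $az-za=1$ has no solution.
\end{exa}

\begin{cor}\label{cor:domain}
  Suppose that $D$ has centre $k$. Then every equation of degree one over $D$
  can be solved in an extension if and only if $D^e$ is a domain.
\end{cor}
\begin{proof}
  If $D^e$ is a domain, condition (iii) above always holds. Otherwise, take
  non-zero $\ell,\ell'$ with $\ell'\ell=0$. Since $D$ has centre $k$, the algebra
  $D^e$ is simple, so it acts faithfully on $D$. Hence $\ell'\cdot c\neq0$ for
  some $c\in D$.
\end{proof}

The hypothesis of Conjecture~\ref{conj:cohn} removes the zero divisors in the
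example. We now construct others, which do not come from algebraic elements.

\section{Differences of Divisors}\label{sec:divisors}

Throughout this section $k$ is algebraically closed, of any characteristic.

We recall some standard facts about cyclic algebras \cite[Chapter~XIV]{Ser79}.
Let $K/F$ be a Galois extension of degree two, with involution $\sigma$ and
character $\chi\in H^1(F,\mathbb{Z}/2)$, and let $h\in F^\times$. The algebra
$K\oplus Kj$, with $ja=\sigma(a)j$ and $j^2=h$, is central simple of degree two
over $F$. It is split if $h=g\,\sigma(g)$ for some $g\in K$, and is a division
algebra otherwise. Its Brauer class $(\chi,h)$ is additive in $\chi$,
multiplicative in $h$, and compatible with extension of $F$.

\begin{defi}
  A \textbf{marked curve} is an elliptic curve $E$ over $k$, with origin $O$,
  together with a point $T$ of order two. We write $\bar E=E/\langle T\rangle$
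  and let $\chi_E$ be the character of $k(E)/k(\bar E)$. We also fix a function
  $h_E\in k(E)$ with divisor $2(T)-2(O)$.

  Given marked curves $E$ and $E'$, we write $H(E,E')$ for the algebra of degree
  two over $k(\bar E\times E')$ defined by $\chi_E$ and $h_{E'}$.
\end{defi}

Here $K=k(E\times E')$, and $\sigma$ is translation by $T$ in the first factor.
To decide whether $H(E,E')$ is split, we take differences in the direction
of~$T$.

\begin{defi}
  Let $Z$ be a divisor on $E\times E'$. Pulling $Z$ back by translations in the
  first factor defines a map $\hat Z$ from the group $E(k)$ to the group of
  divisors. The \textbf{difference} of $Z$ is
  \[
    \partial Z=\dd{\hat Z}(O,T)=\sigma^*Z-Z .
  \]
\end{defi}

\begin{lem}\label{lem:differences}
  A divisor $W$ on $E\times E'$ is of the form $\partial Z$ if and only if
  $W+\sigma^*W=0$.
\end{lem}
\begin{proof}
  Since $T+T=O$, regularity \eqref{eq:regular} gives
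  \[
    0=\dd{\hat Z}(O,T)+\dd{\hat Z}(T,T)=\partial Z+\sigma^*\partial Z .
  \]
  Conversely, suppose that $W+\sigma^*W=0$. A prime divisor fixed by $\sigma$
  then has coefficient zero in $W$. The remaining prime divisors form pairs
  $\{C,\sigma^*C\}$ whose members have opposite coefficients, so $W$ is an
  integer combination of divisors $\partial C$.
\end{proof}

We write $\sim$ for linear equivalence, and put
\[
  V=E\times\{T'\}-E\times\{O'\},
\]
where $T'$ and $O'$ are the marked point and the origin of $E'$. Thus
$\sigma^*V=V$, and $h_{E'}$ has divisor $2V$ on $E\times E'$.

\begin{prop}\label{prop:split}
  The algebra $H(E,E')$ is split if and only if $V\sim\partial Z$ for some
  divisor $Z$.
\end{prop}
\begin{proof}
  If $h_{E'}=g\,\sigma(g)$, then $W=V-\ddiv g$ satisfies $W+\sigma^*W=0$. By
  Lemma~\ref{lem:differences} it is a difference, and $V\sim W$.

  Conversely, suppose that $\ddiv g=V-\partial Z$. By the same lemma,
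  $g\,\sigma(g)$ has divisor $2V$, so it equals $\lambda h_{E'}$ for some
  $\lambda\in k^\times$. Dividing $g$ by a square root of $\lambda$ exhibits
  $h_{E'}$ as a norm.
\end{proof}

Both alternatives occur, depending on how the two curves are related.

\begin{lem}\label{lem:division}
  If $E$ and $E'$ are not isogenous, then $H(E,E')$ is a division algebra.
\end{lem}
\begin{proof}
  Let $Z$ be a divisor. Sending $R\in E$ to the restriction of $\mathcal O(Z)$ to
  $\{R\}\times E'$ defines a morphism $E\to\operatorname{Pic}^d(E')\cong E'$, for
  some $d$. A non-constant morphism would be a translate of an isogeny, so this
  one is constant. Comparing its values at $R$ and $R+T$, we see that
  $\mathcal O(\partial Z)$ is trivial on $\{R\}\times E'$. But $\mathcal O(V)$
  restricts to the non-trivial class $(T')-(O')$. Hence $V\not\sim\partial Z$,
  and Proposition~\ref{prop:split} applies.
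\end{proof}

\begin{lem}\label{lem:diagonal}
  For every marked curve $E$, the algebra $H(E,E)$ is split.
\end{lem}
\begin{proof}
  Take $Z=\Delta-\{O\}\times E$, where $\Delta$ is the diagonal. On
  $\{R\}\times E$, the class of $Z$ restricts to $(R)$. So the class of
  $\partial Z$ restricts to $(R+T)-(R)\sim(T)-(O)$, which is also the restriction
  of $V$.

  The curve $E\times\{O\}$ is stable under $\sigma$, and both $\mathcal O(Z)$ and
  $\mathcal O(V)$ are trivial on it. Therefore $\mathcal O(\partial Z-V)$ is
  trivial on $E\times\{O\}$ and on every $\{R\}\times E$. By the seesaw theorem
  \cite[Section~5]{Mum70} it is trivial, and Proposition~\ref{prop:split}
  applies.
\end{proof}

These two lemmas combine as follows.

\begin{thm}\label{thm:nilpotent}
  There are skew fields $D_1$ and $D_2$, each of dimension four over the function
  field of a surface over $k$, such that $D_1\otimes D_2$ contains an element
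  $\ell\neq0$ with $\ell^2=0$.
\end{thm}
\begin{proof}
  We first choose non-isogenous marked curves $E_1$ and $E_2$. It suffices that
  their endomorphism algebras differ. In characteristic zero, take
  $y^2=x^3+x$ and $y^2=x^3+1$. In characteristic $p$, each of the infinitely many
  imaginary quadratic fields in which $p$ splits is the endomorphism algebra of
  an ordinary elliptic curve over $\overline{\mathbb F}_p$ \cite{Deu41}. An
  ordinary curve has a point of order two, even when $p=2$.

  Put $D_1=H(E_1,E_2)$ and $D_2=H(E_2,E_1)$. These are skew fields by
  Lemma~\ref{lem:division}, with centres $F_1=k(\bar E_1\times E_2)$ and
  $F_2=k(\bar E_2\times E_1)$. The ring $F_1\otimes F_2$ is a domain with field of
  fractions
  \[
    F=k(\bar E_1\times E_2\times\bar E_2\times E_1).
  \]
  The algebra $D_1\otimes D_2$ is free as a module over $F_1\otimes F_2$, so it
  embeds in its central localisation
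  \[
    B=(D_1\otimes_{F_1}F)\otimes_F(D_2\otimes_{F_2}F).
  \]
  This is a central simple $F$-algebra of degree four.

  Regard $\chi_i=\chi_{E_i}$ and $h_i=h_{E_i}$ as defined over $F$, through the
  factors $\bar E_i$ and $E_i$ respectively. Since $F$ contains
  $k(\bar E_i\times E_i)$, Lemma~\ref{lem:diagonal} gives $(\chi_i,h_i)=0$ for
  $i=1,2$. The Brauer class of $B$ is therefore
  \[
    (\chi_1,h_2)+(\chi_2,h_1)=(\chi_1+\chi_2,\;h_1h_2),
  \]
  which has index at most two. Thus $B$ is an algebra of $2\times2$ matrices over
  an algebra of degree two, and it contains a non-zero element of square zero.
  Multiplying that element by a suitable non-zero element of $F_1\otimes F_2$
  brings it into $D_1\otimes D_2$.
\end{proof}

\section{Equations without Solutions}

We can now refute Conjecture~\ref{conj:cohn}.

\begin{thm}\label{thm:main}
  Let $k$ be any algebraically closed field. There are a finitely generated skew
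  field $D$ with centre $k$, and elements $a_1,\dots,a_r,b_1,\dots,b_r,t\in D$,
  such that
  \[
    f=a_1zb_1+\dots+a_rzb_r-t
  \]
  has degree one and generates the unit ideal of $\poly{D}$. In particular, $f$
  has no root in any algebra containing $D$, and $D$ does not embed in an
  algebraically closed skew field.
\end{thm}
\begin{proof}
  Take $D_1$, $D_2$ and $\ell=\sum_{i=1}^r a_i\otimes b_i$ from
  Theorem~\ref{thm:nilpotent}, with $r$ minimal. Let $D$ be the field coproduct
  of $D_1$, $D_2^{\op}$ and $k(t)$. It is finitely generated, and it has centre
  $k$ by Theorem~\ref{thm:cohn}(ii).

  We have $D_1\otimes D_2\subseteq D^e$, so $\ell$ is a non-zero element of $D^e$
  with $\ell^2=0$. In particular $f=\ell\cdot z-t$ has degree one. By the normal
  form for coproducts, the map $a\otimes b\mapsto atb$ is injective on
  $D_1\otimes D_2$, whence $\ell\cdot t\neq0$.

  Put $g=\ell\cdot z$. The chain rule gives
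  $\dd{g\circ f}(z,u)=\ell^2\cdot u=0$, and $g(f(0))=-\ell\cdot t\neq g(0)$. We
  conclude by Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{rem}
  Substituting $z^n$ for $z$ gives an unsolvable equation of any degree
  $n\geq1$. The equation cannot even be solved approximately in rank. If $D$ is
  represented by $n\times n$ matrices over a skew field and $Y$ is any such
  matrix, then
  \[
    \sum_{i=1}^r a_i\,f(Y)\,b_i=-\ell\cdot t
  \]
  is invertible. Hence $f(Y)$ has rank at least $n/r$.
\end{rem}

\subsection{An Explicit Equation}

If we only ask that $k$ be algebraically closed, and not that it be the whole
centre, a single quaternion algebra suffices. The idea is to use curves which are
$2$-isogenous to themselves. We take $k=\CC$ and consider
\[
  E_j:\ y_j^2=x_j(x_j^2+a_jx_j+b_j),\qquad
  (a_1,b_1)=(0,1),\quad (a_2,b_2)=(4,2).
\]
These curves have complex multiplication by $\mathbb Q(i)$ and
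$\mathbb Q(\sqrt{-2})$ respectively \cite[Section~II.2]{Sil94}, so they are not
isogenous. Let $H$ be the quaternion algebra over $F=\CC(E_1\times E_2)$ with
generators $\xi_1,\xi_2$ and relations
\[
  \xi_1^2=x_1,\qquad \xi_2^2=x_2,\qquad \xi_1\xi_2=-\xi_2\xi_1 .
\]

We identify $H$ with $H\otimes1\subseteq H^e$. Put $\kappa_1=2i$ and
$\kappa_2=-2$, choose square roots $\mu_j$ of $\kappa_j$, and define
\[
  X_j=1\otimes\kappa_jx_j,\qquad
  Y_j=1\otimes\mu_j^3y_j,\qquad
  \eta_j=1\otimes\mu_j\xi_j .
\]
For $j=1,2$, omitting the subscript on the right-hand sides, we define central
elements of $H^e$ by
\[
  m_j=2x+a-X,\qquad
  \alpha_j=\frac{mY}{X}-4y,\qquad
  \beta_j=\frac{2yY}{xX}-2m,\qquad
  \gamma_j=\frac{Y^2}{X^2}-4x .
\]
Finally, let
\[
  P=\alpha_2\beta_1\xi_1+i\alpha_1\beta_2\xi_2,\qquad
  Q=i\alpha_2\gamma_1\eta_1+\alpha_1\gamma_2\eta_2 .
\]

\begin{thm}\label{thm:explicit}
  The algebra $H$ is a skew field. For some $c\in\{1,\xi_1,\xi_2,\xi_1\xi_2\}$,
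  the polynomial $(P-Q)\cdot z-c$ has degree one and has no root in any
  $\CC$-algebra containing $H$.
\end{thm}
\begin{proof}
  The function $x_j$ has divisor $2(T_j)-2(O)$ on $E_j$, where $T_j=(0,0)$.
  Adjoining $\xi_1$ to $\CC(E_1)$ therefore gives a connected unramified double
  cover $\tilde E_1\to E_1$. Its deck transformation is translation by a point of
  order two, and $H=H(\tilde E_1,E_2)$. This is a skew field by
  Lemma~\ref{lem:division}.

  For both values of $j$ we have $\kappa a=-2a$ and $\kappa^2b=a^2-4b$, so that
  \[
    Y^2=X\bigl((X-a)^2-4b\bigr).
  \]
  Together with the equation of $E_j$, this gives
  \[
    m^2-x\Bigl(\frac{2y}{x}\Bigr)^2=(X-a)^2-4b-4xX=X\gamma .
  \]
  The left-hand side is the norm of $m+(2y/x)\xi$, and $\gamma$ is the norm of
  $Y/X-2\xi$. The product of these two elements is $\alpha+\beta\xi$. Hence
  \begin{equation}\label{eq:norm}
    \alpha_j^2-x_j\beta_j^2=X_j\gamma_j^2\qquad(j=1,2).
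  \end{equation}
  This identity, which belongs to the classical theory of descent by
  $2$-isogeny, is an explicit form of Lemma~\ref{lem:diagonal}.

  The $\xi_j$ anticommute with each other, as do the $\eta_j$, and
  $\eta_j^2=X_j$. Using \eqref{eq:norm}, we obtain
  \begin{align*}
    P^2&=\alpha_2^2\beta_1^2x_1-\alpha_1^2\beta_2^2x_2\\
       &=\alpha_2^2(\alpha_1^2-X_1\gamma_1^2)-\alpha_1^2(\alpha_2^2-X_2\gamma_2^2)\\
       &=-\alpha_2^2\gamma_1^2X_1+\alpha_1^2\gamma_2^2X_2=Q^2 .
  \end{align*}
  Since $P$ and $Q$ commute, it follows that $(P+Q)(P-Q)=0$.

  It remains to check that neither factor acts as zero on $H$. The action of
  $H^e$ factors through $H\otimes_FH^{\op}\cong\operatorname{End}_F(H)$. In this
  quotient $X_j=\kappa_jx_j$ and $Y_j=\mu_j^3y_j$, and so
  \[
    \gamma_1=(2i-4)x_1+\frac{2i}{x_1}\neq0,\qquad
    \alpha_2=4y_2\Bigl(\mu_2\frac{x_2+1}{x_2}-1\Bigr)\neq0 .
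  \]
  The images of $\xi_1,\xi_2,\eta_1,\eta_2$ are linearly independent over $F$,
  and $\eta_1$ has non-zero coefficient in $P\pm Q$. Thus $P-Q\neq0$, and
  $(P+Q)\cdot c\neq0$ for some element $c$ of the stated basis of $H$.
  Proposition~\ref{prop:linear} completes the proof.
\end{proof}

Among skew fields which are finite-dimensional over their centre, this example is
as small as an obstruction in degree one allows. If $D$ is commutative and $k$ is
algebraically closed, then $D^e$ is a domain. By Tsen's theorem, $D$ must be
commutative when its centre has transcendence degree at most one over $k$.

\subsection{Eigenvalues and Existential Closure}

An element $\lambda$ is a \textbf{singular eigenvalue} of a square matrix $A$ if
$\lambda I-A$ is not invertible. As a route towards Conjecture~\ref{conj:cohn},
Cohn proposed that, under the same hypothesis on $k$, every square matrix has a
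non-zero singular eigenvalue in some extension, unless it is conjugate over $k$
to a triangular matrix \cite[Chapter~8]{Coh95}. This fails as well.

\begin{cor}
  In the notation of Theorem~\ref{thm:main}, the $r\times r$ matrix
  $A=(b_it^{-1}a_j)_{i,j}$ has no non-zero singular eigenvalue in any extension
  of $D$, and it is not conjugate over $k$ to a triangular matrix.
\end{cor}
\begin{proof}
  Let $\lambda\neq0$. We have $\lambda I-A=\lambda(I-UV)$, where $U$ is the
  column $(\lambda^{-1}b_i)_i$ and $V$ is the row $(t^{-1}a_j)_j$. The matrix
  $I-UV$ is invertible if and only if $1-VU$ is. But
  $1-VU=-t^{-1}f(\lambda^{-1})$, which is non-zero.

  Conjugation over $k$ preserves singular eigenvalues. A triangular conjugate of
  $A$ would therefore have zero diagonal, and hence a zero column. This would
  give a non-trivial $k$-linear relation between the $a_j$, contrary to the
  minimality of $r$.
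\end{proof}

A skew field $\Omega$ is \textbf{existentially closed} if every finite system of
polynomial equations and inequations over $\Omega$ which has a solution in an
extension already has one in $\Omega$. For commutative fields this is the same
as being algebraically closed. For skew fields the two notions exclude each
other.

\begin{cor}
  If $k$ is algebraically closed, then no existentially closed skew field over
  $k$ is algebraically closed.
\end{cor}
\begin{proof}
  Take $a_i,b_i,t\in D$ as in Theorem~\ref{thm:main}. Form a finite system
  $\Sigma$, in unknowns standing for these elements, from:
  \begin{itemize}
    \item a basis of the $k$-linear relations between the products $a_ia_j$;
    \item a basis of the $k$-linear relations between the products $b_jb_i$;
    \item the inequation $\sum_i a_itb_i\neq0$.
  \end{itemize}
  Let $\Omega$ be existentially closed. The system $\Sigma$ has a solution in the
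  field coproduct of $\Omega$ and $D$, so it has a solution $a_i',b_i',t'$ in
  $\Omega$.

  There are then $k$-linear maps sending $a_ia_j$ to $a_i'a_j'$ and $b_jb_i$ to
  $b_j'b_i'$. Their tensor product sends
  $\ell^2=\sum_{i,j}a_ia_j\otimes b_jb_i$ to the square of
  $\ell'=\sum_i a_i'\otimes b_i'$. Thus $\ell'^2=0$ and $\ell'\cdot t'\neq0$. The
  polynomial $\ell'\cdot z-t'$ has degree one, and it has no root by
  Proposition~\ref{prop:linear}.
\end{proof}

\subsection{Monic Equations}

Our obstruction needs a leading form which is a sum of several terms. Call a
polynomial \textbf{monic} of degree $n$ if its leading form is a single non-zero
monomial $a_0za_1\cdots za_n$. Eilenberg and Niven solved all monic equations
over the real quaternions by a topological degree argument \cite{EN44}. The
following algebraic version uses the familiar form of B\'ezout's theorem modulo a
prime (compare \cite{Pfi95}). It shows, in particular, that every monic equation
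of odd degree over the algebra of Theorem~\ref{thm:explicit} does have a
solution in an extension.

\begin{prop}
  Let $p$ be a prime, and let $D$ be a division algebra of degree $d=p^e$ over
  its centre $F$. Every monic $f\in\poly{D}$ whose degree $n$ is prime to $p$ has
  a root in a division algebra $D\otimes_FL$, for some finite field extension
  $L/F$.
\end{prop}
\begin{proof}
  In coordinates over $F$, the equation $f=0$ becomes $d^2$ equations of degree
  at most $n$ in $d^2$ commuting unknowns. Homogenising them gives a section of
  $\mathcal O(n)^{\oplus d^2}$ on $\mathbb P^{d^2}_F$. Its localised top Chern
  class is represented by a zero-cycle of degree $n^{d^2}$ supported on its zero
  scheme \cite[Section~14.1]{Ful98}. That scheme therefore has a closed point
  whose residue field $L$ has degree prime to $p$ over $F$, and $D\otimes_FL$ is
  a division algebra.

  If the point lay at infinity, it would give a non-zero $u\in D\otimes_FL$ with
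  $a_0ua_1\cdots ua_n=0$, which is impossible. It is therefore a root of $f$.
\end{proof}

\section{Conclusions and Future Work}

We have shown that the absence of algebraic elements does not guarantee that
equations over a skew field can be solved. In degree one the correct condition is
that $D^e$ be a domain. This can fail over every algebraically closed field,
because the difference of the diagonal of an elliptic curve along a torsion point
splits a Brauer class.

Corollary~\ref{cor:domain} suggests how the conjecture might be repaired. Does
every polynomial of positive degree have a root in an extension whenever $D^e$
is a domain? Our methods do not decide this. Beyond degree one the difference
$\dd{f}(z,u)$ depends on the base point $z$, and we do not know whether
Lemma~\ref{lem:obstruction} remains the only obstruction.

Two weaker forms of Cohn's problem are also left open. One asks whether every
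monic equation over an arbitrary skew field has a solution in an extension. The
other asks whether every square matrix has some singular eigenvalue, with zero
allowed. The matrix constructed above is singular, so it says nothing about the
latter question.

Finally, it would be interesting to know the least number $r$ of terms for which
an equation $\sum_{i=1}^r a_izb_i=c$ of degree one can be unsolvable over an
algebraically closed ground field. By \cite{Coh73} it is at least three, and we
have made no attempt to optimise our examples in this respect.

\end{document}
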